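\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ulam}{\underline{\lambda}}
\DeclareMathOperator{\Sym}{Sym}

\title{The spectrum of an algebra of tensor fields}
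\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Taylor coefficients of finitely many covariant tensor fields, in an unlimited number of variables, generate a twisted commutative algebra that is not finitely generated. Its ideals stable under vector fields encode the differential equations preserved by pullback. We find all prime ideals of this kind. Each is the ideal of a single formula, polynomial in arbitrary fields and exterior derivatives, whose coefficients live on a finite dimensional manifold. The same method gives an Ananyan--Hochster theorem for tensor fields, and a Darboux theorem in every degree: a closed form of bounded strength has a primitive of bounded strength, whatever the dimension. The key step evaluates a limit of tensor algebras on an odd line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{twisted commutative algebra} (tca) is a commutative algebra in the category of polynomial functors over $\bQ$. When a tca is finitely generated, its $\GL_\infty$-stable prime ideals describe algebraic conditions on tensors that make sense in every dimension. Much is known about such primes. They form a noetherian space \cite{draisma}, as do the more general $\GL$-primes \cite{snowden}, and the corresponding varieties are parametrized by free tensors over a finite dimensional base \cite{bdes,bdes2}.

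Geometry asks the same questions about tensor \emph{fields}, where the conditions are differential equations. The relevant tca's then have generators in infinitely many degrees, and to parametrize a prime one must integrate a nonlinear overdetermined system. In this paper we carry out that integration for every system preserved by pullback.

\subsection{Natural ideals} \label{ss:natural}

For each partition $\lambda$ of $d$, fix a primitive idempotent $\pi_\lambda \in \bQ[\fS_d]$ belonging to the corresponding irreducible representation. A \emph{field of type $\lambda$} is a covariant $d$-tensor field $\omega$ with $\pi_\lambda \omega=\omega$. The empty partition gives functions, and the column $(1^p)$ gives $p$-forms. We work with smooth fields on real manifolds, and put $\bF=\bR$, or with holomorphic fields on complex manifolds, and put $\bF=\bC$.

Fix a tuple of partitions $\ulam=(\lambda_1, \ldots, \lambda_s)$. Let $A_n$ be the polynomial ring over $\bQ$ in the Taylor coefficients at the origin of a tuple of fields of type $\ulam$ on $n$-space. Restriction to coordinate subspaces gives inclusions $A_n \subset A_{n+1}$, and the union $A$ is a tca. Polynomial vector fields act on $A$ through the Lie derivative; constant vector fields act by the total derivatives. We use the following terms.
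\begin{itemize}
\item An ideal of $A$ is \emph{natural} if it is stable under all polynomial vector fields. A \emph{natural prime} is a natural ideal that is prime in the ordinary sense.
\item An \emph{$(m,k)$-equation} is an element of $A_m \otimes \bF$ involving Taylor coefficients of order at most $k$.
\item A tuple $\omega$ on a manifold $M$ \emph{satisfies} such an equation if the equation vanishes on $\varphi^*\omega$ for every germ of a map $\varphi \colon (\bF^m,0) \to M$.
\end{itemize}

\begin{example} \label{ex:intro}
The equation $d\omega=0$ for a form is solved by $\omega=d\eta$. The equation $(d\omega)^{r+1}=0$ for a $1$-form is solved, near a general point, by $\omega=dt_0+\sum_{i=1}^r t_i\, dt_{r+i}$; this is Darboux's theorem. The symmetric tensors $\sum c_{ij}(t)\, dt_i\, dt_j$ induced from a fixed Riemannian manifold satisfy equations that reflect its curvature. In each case the solutions are given by a formula in which certain fields may be chosen freely.
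\end{example}

\subsection{The key principle}

We now say what we mean by a formula. Take finitely many symbols: $t_1, \ldots, t_a$ for functions, $\eta_1, \ldots, \eta_b$ for forms of given positive degrees, and $\xi_1, \ldots, \xi_c$ for fields of given non-empty types that are not columns. A \emph{model} $\Phi$ consists of a non-empty open set $T \subset \bF^a$ and expressions
\begin{displaymath}
\Phi_i=\pi_{\lambda_i} \sum c(t) \cdot \sigma(g_1 \otimes \cdots \otimes g_l) \qquad (1 \le i \le s).
\end{displaymath}
Here the sum is finite, each coefficient $c$ is a function on $T$, each $\sigma$ permutes the tensor slots, and each $g$ is one of the $dt_j$, $\eta_j$, $d\eta_j$, $\xi_j$. The \emph{size} of $\Phi$ is $a+b+c$. Its \emph{shape} is what remains when $T$ and the coefficients are forgotten. An \emph{instance} of $\Phi$ is obtained by substituting any map $t \colon M \to T$ and any fields $\eta$, $\xi$ on any manifold $M$. Pullbacks of instances are instances. The theme of the paper is that nothing else occurs:

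\medskip
\begin{center}
\begin{minipage}{30em}
\itshape\textbf{Key principle.} Apart from the exterior derivative, all differential relations among covariant tensor fields come from a manifold of bounded dimension.
\end{minipage}
\end{center}

\subsection{Main results} \label{ss:thms}

For a holomorphic model $\Phi$, let $\fp_\Phi \subset A$ be the set of equations satisfied by all of its instances.

\begin{maintheorem} \label{thmA}
The natural primes of $A$ are exactly the ideals $\fp_\Phi$, where $\Phi$ is a holomorphic model with $T$ connected.
\end{maintheorem}

The next theorem concerns individual fields. In it, and in the two that follow, the fields may be smooth or holomorphic, and the bounds do not depend on the dimension. We say that a statement holds \emph{generically} if it holds near each point of a dense open set.

\begin{maintheorem} \label{thmB}
Given $\ulam$, $m$ and $k$, there is an $r$ with the following property. Every tuple $\omega$ of type $\ulam$, on any manifold, is generically an instance of a model $\Phi$ of size at most $r$ such that each $(m,k)$-equation satisfied by $\omega$ is satisfied by all instances of $\Phi$.
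\end{maintheorem}

This gives the general solution of any system of $(m,k)$-equations. Generically, the solutions are the instances of models of finitely many shapes, where $t$, $\eta$, $\xi$ are arbitrary and the coefficients solve an algebraic differential system in at most $r$ variables; see \S \ref{ss:expand}.

A tensor field has \emph{strength at most $N$} if it is a sum of $N$ terms $\sigma(\alpha \otimes \beta)$, with $\alpha$ and $\beta$ fields of positive degree. For forms we use the terms $\alpha \wedge \beta$ instead, which changes the count by a factor depending only on the degree.

\begin{maintheorem} \label{thmC}
Given $p \ge 3$ and $r$, there is an $N$ such that every closed $p$-form of strength at most $r$ is generically the exterior derivative of a form of strength at most $N$.
\end{maintheorem}

For $p=2$ the corresponding statement is Darboux's theorem, with primitive $\sum t_i\, dt_{r+i}$. The usual homotopy formula does not prove Theorem~\ref{thmC}, as it turns a product into an integral of products.

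\begin{maintheorem} \label{thmD}
Given a non-empty partition $\lambda$, and $m$ and $k$, there is an $N$ with the following property. Let $\omega$ be a field of type $\lambda$ that satisfies a non-zero $(m,k)$-equation. Then, generically:
\begin{enumerate}
\item if $\lambda$ is not a column, $\omega$ has strength at most $N$;
\item if $\omega$ is a $p$-form with $p \ge 2$, it is the sum of an exact form and a form of strength at most $N$;
\item if $\omega$ is a $1$-form, it is a sum of $N$ terms $f\, dg$.
\end{enumerate}
Conversely, for each $N$, the fields just described satisfy a common non-zero equation.
\end{maintheorem}

\subsection{An example}

Following \cite{snowden}, one can also consider \emph{equivariant primes}: proper natural ideals $\fq$ such that $IJ \subset \fq$ implies $I \subset \fq$ or $J \subset \fq$, for natural ideals $I$ and $J$. For finitely generated tca's the analogous space is noetherian \cite[Theorem~D]{snowden}. In \S \ref{s:example} we use functions of odd variables to show that this breaks down at once for fields.

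\begin{maintheorem} \label{thmE}
For the algebra $A$ of a single function, the space of equivariant primes, with its Zariski topology, is not noetherian.
\end{maintheorem}

\subsection{Connection to other work}

Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmD} have pointwise counterparts. These are, respectively, the unirationality theorem of Bik, Draisma, Eggermont and Snowden \cite{bdes}, the small subalgebra theorem of Ananyan and Hochster \cite{ah}, and the theorems on bounded strength and universality in \cite{bde,kz,bdde}. Those results involve no derivatives. In the other direction, the exterior derivative is essentially the only \emph{linear} natural differential operator between tensor fields \cite{palais,terng}, and Theorem~\ref{thmD} is a nonlinear statement of the same kind. Proposition~\ref{prop:jets} is related to Gromov's work on inducing forms \cite[\S 3.4]{gromov}.

Three ideas in the proofs are borrowed. Passing to a limit in which a graded ring becomes a polynomial ring is the method of Erman, Sam and Snowden \cite{ess}. Extracting a decomposition of a tensor from an equation by polarization goes back to \cite{draisma,bde}. Studying a tca through its values on super vector spaces is the idea of \cite{snowden}. The main new ingredient is Theorem~\ref{thm:key}, which says that the limiting de Rham algebra is built from contractible pairs in the sense of Sullivan \cite{sullivan}.

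Our results have limits. The bounds come from a compactness argument and are not explicit, and nothing is claimed at special points. We do not classify the non-reduced equivariant primes, and we do not address the noetherianity conjecture for finitely generated tca's.

\subsection{Outline}

The limit algebra is constructed in \S \ref{s:bg}. Its differential structure is determined in \S \ref{s:key}. Theorems~\ref{thmA}--\ref{thmD} are proved in \S \ref{s:main}, and Theorem~\ref{thmE} in \S \ref{s:example}.

\section{Background} \label{s:bg}

\subsection{Limits of manifolds} \label{ss:limit}

Let $M=\coprod_{n \ge 1} M_n$ be a disjoint union of non-empty manifolds, with no bound on their dimensions. Choose a maximal filter $\cU$ of non-empty open subsets of $M$ that contains every tail $\coprod_{n \ge n_0} M_n$.

By maximality, an open set that meets every member of $\cU$ belongs to $\cU$. So a dense open subset of a member is a member, and if a finite union of open sets is a member then so is one of them. In particular, $\cU$ contains either a given open set or the interior of its complement. We also obtain the following principle, which we call \emph{patching}.

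\begin{lemma} \label{lem:patch}
Let $U \in \cU$, and consider finitely many properties of open sets, each of which is preserved by disjoint unions. Suppose that every non-empty open subset of $U$ contains a non-empty open set with one of the properties. Then some member of $\cU$ has one of the properties.
\end{lemma}

\begin{proof}
A maximal disjoint family of such open sets has dense union in $U$. Sort the family according to the property that holds.
\end{proof}

A typical property is the existence of a fixed number of fields obeying a given formula. Thus any local construction that uses a bounded number of fields can be carried out on a member of $\cU$.

Let $R_d$ be the direct limit, over $U \in \cU$, of the space of covariant $d$-tensor fields on $U$. A field either vanishes identically on a member of $\cU$ or vanishes nowhere on one. Hence $K=R_0$ is a field, of characteristic zero. Each $R_d$ is a $K[\fS_d]$-module, where
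\begin{displaymath}
(\sigma g)(w_1, \ldots, w_d)=g(w_{\sigma 1}, \ldots, w_{\sigma d}).
\end{displaymath}
Call an element of $R_d$ \emph{decomposable} if it is a finite sum of terms $\sigma(\alpha \otimes \beta)$ with $\alpha$, $\beta$ of positive degree. For $d \ge 1$, let $\cQ_d$ be the quotient of $R_d$ by the decomposable elements.

\subsection{Freeness}

We use the following criterion of Erman, Sam and Snowden \cite[\S 2]{ess}.

\begin{theorem} \label{thm:ess}
Let $S$ be a commutative non-negatively graded ring such that $S_0$ is a field of characteristic zero. Suppose that for each non-zero homogeneous $x$ of positive degree there is a homogeneous $S_0$-linear derivation $\partial$ of negative degree with $\partial x \ne 0$. Then $S$ is a polynomial ring over $S_0$ in homogeneous variables.
\end{theorem}

In such a ring, any homogeneous lift of a basis of $S_+/S_+^2$ can serve as the set of variables. The same is true of free graded-commutative algebras.

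Let $\Omega^p \subset R_p$ be the space of $p$-forms, and let $\Omega=\bigoplus_{p \ge 0} \Omega^p$, with the wedge product. Put $\cQ^p=\pi_{(1^p)} \cQ_p$. Antisymmetrization shows that $\cQ^p$ is the degree $p$ part of $\Omega_+/\Omega_+^2$.

\begin{proposition} \label{prop:free}
The algebra $\Omega$ is a free graded-commutative $K$-algebra.
\end{proposition}

\begin{proof}
The tensor product makes $R(E)=\bigoplus_d (R_d \otimes E^{\otimes d})_{\fS_d}$ into a tca over $K$, whose indecomposables form the polynomial functor $\cQ$ attached to the modules $\cQ_d$. The degree $d$ part of $R(\bQ^N)$ is the limit of the spaces of sections of $\Sym^d((T^*M)^{\oplus N})$.

Contracting with a vector field in one of the $N$ summands is a $K$-linear derivation of degree $-1$. By patching, every non-zero homogeneous element of positive degree has a non-zero contraction. So $R(\bQ^N)$ is a polynomial ring, by Theorem~\ref{thm:ess}.

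Choose $K[\fS_d]$-linear sections $\cQ_d \to R_d$. The resulting map of tca's $\Sym_K(\cQ) \to R$ is an isomorphism on each $\bQ^N$, and is therefore an isomorphism. Now evaluate it on the odd line. We have $R(\bQ^{0|1})=\Omega$, and the left side becomes the free graded-commutative algebra on $\bigoplus_p \cQ^p$.
\end{proof}

\subsection{Seidenberg's theorem}

We will realize prime ideals by analytic functions, using the embedding theorem of Seidenberg \cite{seidenberg} in the following form.

\begin{theorem} \label{thm:seid}
Let $\fb$ be a prime differential ideal in the ring of differential polynomials over $\bQ$ in finitely many unknowns and $n$ commuting derivations. There is a tuple of holomorphic functions on a ball in $\bC^n$ such that $\fb$ is exactly the set of differential polynomials that vanish identically on this tuple.
\end{theorem}

\section{The key result} \label{s:key}

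We keep the notation of \S \ref{ss:limit} throughout this section.

\subsection{The complex of indecomposables}

The exterior derivative preserves decomposable forms. Since $d(f\alpha)=df \wedge \alpha+f\, d\alpha$, it induces $K$-linear maps $\cQ^p \to \cQ^{p+1}$ for $p \ge 1$.

\begin{theorem} \label{thm:key}
The complex $\cQ^1 \to \cQ^2 \to \cQ^3 \to \cdots$ is exact at $\cQ^p$ for $p \ge 2$. The kernel of its first map is the $K$-span of the elements $df$ with $f \in K$.
\end{theorem}

\begin{proof}
We have $\cQ^1=\Omega^1$. Let $\alpha$ be a $1$-form with $d\alpha$ decomposable. Then $d\alpha$ has bounded rank on a member of $\cU$. Near a point where this rank is locally constant, Darboux's theorem gives $d\alpha=\sum_i du_i \wedge dv_i$ with a bounded number of terms, and so $\alpha=dz+\sum_i u_i\, dv_i$. Patching proves the second statement.

Now let $p \ge 2$, and assume the theorem in degrees less than $p$. Choose $N_0 \subset K$ such that $dN_0$ is a basis of the kernel of $\cQ^1 \to \cQ^2$. For $1 \le j<p$, choose $N_j \subset \Omega^j$ giving a basis of a complement to the kernel of $\cQ^j \to \cQ^{j+1}$. By induction, $dN_{j-1} \cup N_j$ is a basis of $\cQ^j$ for $1 \le j<p$. The set $dN_{p-1}$ is linearly independent in $\cQ^p$; extend it to a basis by a set $B \subset \Omega^p$. By Proposition~\ref{prop:free}, all of these forms are part of a free generating set of $\Omega$.

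Let $\eta \in \Omega^p$, and suppose that $d\eta$ is decomposable. Then $d\eta$ is a polynomial in the generators of degree at most $p$. As $2p>p+1$, it has the form
\begin{equation} \label{eq:deta}
d\eta=\gamma+\sum_{\beta \in B} \alpha_\beta \wedge \beta,
\end{equation}
where the sum is finite, the $\alpha_\beta$ are $1$-forms, and $\gamma$ is a polynomial over $K$ in the chosen generators not belonging to $B$.

Write $\gamma$ and the $\alpha_\beta$ in terms of the generators. Choose $t_1, \ldots, t_a \in N_0$ so that the span of the $dt_i$ contains every element of $dN_0$ that appears, and also the differential of every coefficient that appears. The ideal $\ft=(dt_1, \ldots, dt_a)$ is stable under $d$, and $\Omega/\ft$ is free on the remaining generators. The set $K_0=\{f \in K : df \in \ft\}$ is a subfield of $K$. Let $S \subset \Omega/\ft$ be the $K_0$-subalgebra generated by the sets $N_j$ and $dN_j$ with $1 \le j<p$. It is free on these generators, and $d$ acts on it $K_0$-linearly. It is thus a tensor product of algebras $K_0[\nu, d\nu]$, and has no cohomology in positive degrees. Modulo $\ft$, the element $\gamma$ lies in $S$, and each $\alpha_\beta$ lies in the $K_0$-span of $N_1$.

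We claim that every $\alpha_\beta$ vanishes modulo $\ft$. Differentiating \eqref{eq:deta} in $\Omega/\ft$ gives
\begin{displaymath}
0=d\gamma+\sum_\beta d\alpha_\beta \wedge \beta-\sum_\beta \alpha_\beta \wedge d\beta.
\end{displaymath}
Set all generators of degree $1$ equal to zero. The last sum disappears, and we obtain an identity in a free algebra. In it, $d\gamma$ involves no element of $B$, and each $d\alpha_\beta$ is a linear combination of the generators $dN_1$. The coefficient of $\beta$ is therefore $d\alpha_\beta$, and this must vanish. Since $dN_1$ is linearly independent, the claim follows.

Thus $d\eta \equiv \gamma$ modulo $\ft$, and $\gamma$ is a closed element of $S$. So there is a $p$-form $\delta$, a polynomial in the $N_j$ and $dN_j$ with $1 \le j<p$, such that $d(\eta-\delta) \in \ft$. The class of $\delta$ in $\cQ^p$ lies in the span of $dN_{p-1}$.

By freeness $dt_1 \wedge \cdots \wedge dt_a \ne 0$, so $t=(t_1, \ldots, t_a)$ is a submersion on a member of $\cU$. The form $\eta-\delta$ is closed on the fibers of $t$. The Poincar\'e lemma with parameters and patching give
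\begin{displaymath}
\eta-\delta=d\zeta+\sum_{i=1}^a dt_i \wedge \kappa_i
\end{displaymath}
with $\zeta, \kappa_i \in \Omega^{p-1}$. The last sum is decomposable, because $p \ge 2$. Hence the class of $\eta$ lies in the image of $\cQ^{p-1}$.
\end{proof}

Consider finite families of functions $t_i$, forms $\eta_i$ of positive degree, and fields $\xi_i$ of non-empty, non-column types, all defined on a member of $\cU$. We refer to the fields $dt_i$, $\eta_i$, $d\eta_i$, $\xi_i$ as the \emph{generators} of this system. The system is \emph{independent} if, for every $\lambda$, its generators of type $\lambda$ are linearly independent in $\pi_\lambda \cQ_{\vert \lambda \vert}$. By semisimplicity, this says that for each $e$ the map
\begin{equation} \label{eq:indep}
\bigoplus_{\deg g=e} K[\fS_e] \pi_{\lambda(g)} \to \cQ_e, \qquad (a_g) \mapsto \sum_g a_g g
\end{equation}
is injective, where $g$ runs over the generators and $\lambda(g)$ is the type of $g$.

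\begin{corollary} \label{cor:model}
Let $\omega$ be a tuple of fields of type $\ulam$ on $M$. There is a member $U$ of $\cU$, an independent system $(t,\eta,\xi)$ on $U$, and a shape, with the following property: $t$ is a submersion, and near each point of $U$ we have $\omega=\Phi(t,\eta,\xi)$ for a model $\Phi$ of that shape. The generators can be taken to have degree at most $1+\max_i \vert \lambda_i \vert$.
\end{corollary}

\begin{proof}
Choose sets $N_j$ as in the proof above, now for all $j \ge 0$. By the theorem, $dN_{p-1} \cup N_p$ is a basis of $\cQ^p$ for all $p \ge 1$. For each non-column type $\lambda$, choose fields of that type giving a basis of $\pi_\lambda \cQ_{\vert \lambda \vert}$. The chosen fields of degree $d$ generate $\cQ_d$ as a $K[\fS_d]$-module. By induction on the degree, each $\omega_i$ is a $K$-linear combination of permuted tensor products of chosen fields.

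Only finitely many chosen fields occur. Take them, together with $\nu \in N_j$ whenever $d\nu$ occurs. Add finitely many elements of $N_0$, so that the differential of each coefficient lies in the span of the $dt_i$. The resulting system is independent. On a member of $\cU$ the map $t$ is a submersion, and each coefficient is locally a function of $t$.
\end{proof}

\subsection{Jets of an independent system}

We now show that an independent system satisfies no equations. Give the tensor field $u^\alpha\, du_{i_1} \otimes \cdots \otimes du_{i_e}$ on $\bF^m$ the \emph{weight} $\vert \alpha \vert+e$. The exterior derivative preserves weights.

\begin{lemma} \label{lem:span}
Let $e \ge 1$, and let $L$ be the span of the fields $df_1 \otimes \cdots \otimes df_e$, where the $f_i$ are polynomials on $\bF^m$. Then $L$ contains every closed polynomial $e$-form, and every polynomial field of degree $e$ whose type is not a column.
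\end{lemma}

\begin{proof}
The space $L$ is stable under $\fS_e$. A closed polynomial form is exact, and so is a sum of terms $df_1 \wedge \cdots \wedge df_e$. For $e \ge 2$, the identity
\begin{displaymath}
h\,(df \otimes dg+dg \otimes df)=d(hf) \otimes dg+d(hg) \otimes df-dh \otimes d(fg)
\end{displaymath}
shows that $L$ contains every polynomial field that is symmetric in its first two slots. Every irreducible representation of $\fS_e$ other than the sign has a non-zero vector fixed by a transposition. So $L$ contains all the corresponding isotypic components.
\end{proof}

Fix a system $(t,\eta,\xi)$ and integers $m$ and $k$. For a germ $\varphi \colon (\bF^m,0) \to M$, let $J(\varphi)$ be the $k$-jet at $0$ of $(\varphi^*t, \varphi^*\eta, \varphi^*\xi)$. This defines a map $J$ from the manifold of $(k+1)$-jets of such germs, with $\varphi(0)$ allowed to vary, to a finite dimensional vector space.

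\begin{proposition} \label{prop:jets}
If the system is independent, there is a $U \in \cU$ such that, for every $x \in U$, the map $J$ is a submersion at some jet with $\varphi(0)=x$.
\end{proposition}

\begin{proof}
The points $x$ with this property form an open set. Suppose it is not in $\cU$. Then $J$ is nowhere a submersion over some $U' \in \cU$. We show that every non-empty open subset of $U'$ contains a non-empty open set $W$ on which there is a relation
\begin{equation} \label{eq:rel}
\sum_{\deg g=e} a_g g=\text{a field of bounded strength}.
\end{equation}
Here the $a_g$ are functions with values in $\bF[\fS_e]\pi_{\lambda(g)}$, one of which vanishes nowhere, and the bound depends only on $m$, $k$ and the types in the system. Patching then contradicts the injectivity of \eqref{eq:indep}.

\emph{Step 1: a linear functional.} Work in a coordinate chart $W$, and write $\varphi=x+\psi$, where $\psi$ is polynomial and $\psi(0)=0$. Choose $(x_0,\psi)$ where the rank of $J$ is maximal. By the constant rank theorem there is a function $G$, with nowhere vanishing differential, such that $G \circ J=0$ near $x_0+\psi$. Keep $\psi$ fixed and shrink $W$ around $x_0$. For $x \in W$, let $\ell$ be the differential of $G$ at $J(x+\psi)$. It is a non-zero linear functional, depending on $x$, on tuples of formal fields. After shrinking $W$, there is an $N$ such that, at every point of $W$, the functional $\ell$ vanishes in weights greater than $N$ but not in weight $N$.

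If $N=0$, then $\ell$ involves only the values of the functions $t_i$. Differentiating $G(J(x+\psi))=0$ in $x$ gives a non-trivial relation $\sum \ell_i\, dt_i=0$, which is of the form \eqref{eq:rel}. So assume $N>0$.

\emph{Step 2: distributing $\ell$ among the generators.} We rewrite the weight $N$ part of $\ell$ as $\sum_g \mu_g$, where $\mu_g$ is a functional applied to the weight $N$ part of $\varphi^*g$.
\begin{itemize}
\item For $\xi_i$, let $\mu_{\xi_i}$ be the corresponding component of $\ell$.
\item For $t_i$, write the component as $\mu_{dt_i} \circ d$. This is possible since $d$ is injective on functions of weight $N$.
\item For $\eta_i$, if the component vanishes on closed forms at all points of $W$, write it as $\mu_{d\eta_i} \circ d$ and put $\mu_{\eta_i}=0$. Otherwise call it $\mu_{\eta_i}$ and put $\mu_{d\eta_i}=0$.
\end{itemize}
Extend $\mu_{dt_i}$ and $\mu_{d\eta_i}$ by zero on a fixed complement to the closed forms. Then extend each $\mu_g$ to all tensors of its degree by $\mu_g=\mu_g \circ \pi_{\lambda(g)}$.

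Among the generators with $\mu_g$ not identically zero, let $g_0$ have the least degree, say $e$. If $g_0$ is a form, then $\mu_{g_0}$ is not identically zero on closed forms, by construction. By Lemma~\ref{lem:span}, after shrinking $W$ there are non-constant monomials $f_1, \ldots, f_e$, of total degree $N$, such that $\mu_{g_0}(F)$ vanishes nowhere, where $F=df_1 \otimes \cdots \otimes df_e$.

\emph{Step 3: polarization.} For constant vectors $w_1, \ldots, w_e$, put
\begin{displaymath}
\varphi_\epsilon=x+\psi+\sum_{i=1}^e \epsilon_i f_i w_i,
\end{displaymath}
and let $D$ denote $\partial^e/\partial \epsilon_1 \cdots \partial \epsilon_e$ at $\epsilon=0$. Apply $D$ to $G(J(\varphi_\epsilon))=0$. By the chain rule, $\ell(DJ(\varphi_\epsilon))$ is a sum of boundedly many products, each having at least two factors that are multilinear in disjoint non-empty sets of the $w_i$. So, as a tensor field in $(x; w_1, \ldots, w_e)$, it has bounded strength.

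We compute this tensor field. Let $g$ be a generator, or one of the $t_i$. Each term of $D\varphi_\epsilon^*g$ contains, for every $i$, either $f_i$ or $df_i$. It therefore has weight at least $N$, and only the weight $N$ part of $\ell$ contributes. A slot of $g$ that is not filled by some $df_i$ is filled by a component of $d\psi$, which raises the weight. Thus generators of degree greater than $e$ contribute nothing. Those of degree less than $e$ have $\mu_g=0$. For $g$ of degree $e$, the weight $N$ part of $D\varphi_\epsilon^*g$ is
\begin{displaymath}
\sum_{\sigma \in \fS_e} g_x(w_{\sigma 1}, \ldots, w_{\sigma e})\, df_{\sigma 1} \otimes \cdots \otimes df_{\sigma e}.
\end{displaymath}
We conclude that
\begin{displaymath}
\ell(DJ(\varphi_\epsilon))=\sum_{\deg g=e} (a_g g)(w_1, \ldots, w_e), \qquad a_g=\sum_{\sigma \in \fS_e} \mu_g(\sigma^{-1}F)\, \sigma.
\end{displaymath}
Since $\mu_g=\mu_g \circ \pi_{\lambda(g)}$, we have $a_g=a_g \pi_{\lambda(g)}$. The coefficient of the identity in $a_{g_0}$ is $\mu_{g_0}(F)$, which vanishes nowhere. This is the relation \eqref{eq:rel}.
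\end{proof}

\section{The main theorems} \label{s:main}

\subsection{Equations of a model} \label{ss:expand}

Fix a shape, and let $c$ denote the tuple of coefficient functions of a model $\Phi$ of that shape. Let $E$ be an $(m,k)$-equation. Evaluating $E$ on an instance $\Phi(t,\eta,\xi)$ on $\bF^m$ gives a finite sum
\begin{equation} \label{eq:expand}
E(\Phi(t,\eta,\xi))=\sum_\nu b_\nu(c)(t(0)) \cdot z^\nu.
\end{equation}
Here $z^\nu$ runs over monomials in the Taylor coefficients of $t$, $\eta$, $\xi$ of order at most $k+1$, the values $t(0)$ being excluded. The $b_\nu$ are differential polynomials that depend only on $E$ and the shape, and they have rational coefficients if $E$ does. All instances of $\Phi$ satisfy $E$ if and only if all the $b_\nu(c)$ vanish on $T$. These are the differential equations on the coefficients mentioned after Theorem~\ref{thmB}.

\begin{lemma} \label{lem:transfer}
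In the setting of Corollary~\ref{cor:model}, fix $m$ and $k$. There is a $U \in \cU$ with the following property. If $x \in U$, and $\omega$ satisfies an $(m,k)$-equation $E$ on an open set containing $x$, then the functions $b_\nu(c)$ attached to $E$ vanish near $t(x)$.
\end{lemma}

\begin{proof}
Take $U$ from Proposition~\ref{prop:jets}, applied with $k+1$ in place of $k$. The jets $J(\varphi)$ with $\varphi(0)$ near $x$ then fill a neighborhood of a jet with $t(0)=t(x)$. The right side of \eqref{eq:expand} vanishes on this neighborhood, and it is a polynomial in $z$.
\end{proof}

\subsection{Uniform bounds}

\begin{proposition}[Theorem~\ref{thmB}]
Given $\ulam$, $m$ and $k$, there is an $r$ such that every tuple $\omega$ of type $\ulam$, on any non-empty manifold, is on some non-empty open set an instance of a model of size at most $r$ whose instances satisfy all the $(m,k)$-equations of $\omega$.
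\end{proposition}

Applying this to every open subset of a manifold gives Theorem~\ref{thmB}.

\begin{proof}
Suppose not, and for each $n$ let $(M_n,\omega_n)$ be a counterexample with $r=n$. Together they define a tuple $\omega$ on $M=\coprod M_n$. Corollary~\ref{cor:model} gives a shape, of some size $r$, and Lemma~\ref{lem:transfer} gives a member $U$ of $\cU$. The set $U$ meets some $M_n$ with $n \ge r$.

Choose a small open set $W \subset U \cap M_n$ on which $\omega_n=\Phi(t,\eta,\xi)$, and restrict the coefficients of $\Phi$ to the open set $T=t(W)$. For every $(m,k)$-equation satisfied by $\omega_n$, the functions $b_\nu(c)$ vanish on $T$ by the lemma. So all instances of $\Phi$ satisfy that equation, which contradicts the choice of $\omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If the theorem fails, then for each $n$ there is a closed $p$-form $\omega_n$ of strength at most $r$, on a manifold $M_n$, that has no primitive of strength at most $n$ on any non-empty open set. These define a decomposable element $\omega$ of $\Omega^p$. The Poincar\'e lemma and patching give $\omega=d\psi$ with $\psi \in \Omega^{p-1}$.

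Since $p-1 \ge 2$, Theorem~\ref{thm:key} gives $\psi=d\zeta+\psi'$ with $\psi'$ decomposable, say of strength at most $N$. Thus $\omega=d\psi'$ on a member of $\cU$. That member meets some $M_n$ with $n \ge N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Suppose the first assertion fails. As before, we obtain fields $\omega_n$ on manifolds $M_n$, each satisfying some non-zero $(m,k)$-equation, such that the conclusion with $N=n$ holds on no non-empty open subset of $M_n$. Let $\omega$ be the resulting field on $M$.

By Proposition~\ref{prop:jets}, the system consisting of $\omega$ alone is not independent, since a non-zero polynomial cannot vanish on an open set of jets. If $\lambda$ is not a column, this means that $\omega$ is decomposable. If $\lambda$ is a column, it means that $\omega$ or $d\omega$ is decomposable, so $d\omega$ is decomposable in either case, and Theorem~\ref{thm:key} applies. In each case the conclusion holds, for some $N$, on a member of $\cU$. This is a contradiction.

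For the converse, note that in case (1) the field $\omega$, and in the other cases the form $d\omega$, has bounded strength. Let $\mu$ be its type and $d=\vert \mu \vert$. The tensors of bounded strength on $\bF^m$ are covered by finitely many polynomial maps from spaces of dimension $O(m^{d-1})$. The space of tensors of type $\mu$ has dimension growing like $m^d$. So for large $m$ some non-zero polynomial vanishes on all those of bounded strength, and it gives the required equation.
\end{proof}

\subsection{The natural primes}

\begin{proposition}[Theorem~\ref{thmA}]
If $\Phi$ is a holomorphic model with $T$ connected, then $\fp_\Phi$ is a natural prime. Every natural prime arises in this way.
\end{proposition}

\begin{proof}
By \eqref{eq:expand}, the ideal $\fp_\Phi$ is the kernel of a homomorphism from $A$ to a polynomial ring over the holomorphic functions on $T$. That ring is a domain, so $\fp_\Phi$ is prime. It is natural because the set of instances is stable under the local flows of vector fields.

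Now let $\fp$ be a natural prime. The ideal $\fp_n=\fp \cap A_n$ is a prime differential ideal. By Theorem~\ref{thm:seid}, there is a holomorphic tuple $\omega_n$ on a ball $M_n \subset \bC^n$ such that $\fp_n$ is the set of elements of $A_n$ that vanish on the Taylor series of $\omega_n$ at every point.

We claim that $\omega_n$ satisfies each $E \in \fp_m$ with $m \le n$, in the sense of \S \ref{ss:natural}. Let $E$ have order at most $k$. The elements of $\fp_n$ of order at most $k$ are stable under the Lie algebra of the connected algebraic group of invertible $(k+1)$-jets of maps $(\bC^n,0) \to (\bC^n,0)$. Their common zero locus is thus stable under this group. By density, it is stable under pullback along all such jets, invertible or not. Given $\varphi \colon (\bC^m,0) \to M_n$, apply this to the composite of $\varphi$ with the projection $\bC^n \to \bC^m$, after translating $\varphi(0)$ to the origin. Since $E$ involves only the restriction to $\bC^m$, the claim follows.

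Let $\omega$ be the tuple on $M=\coprod M_n$ defined by the $\omega_n$, and apply Corollary~\ref{cor:model}. We obtain a shape, a submersion $t$, and locally defined coefficients $c$. For a differential polynomial $b$ over $\bQ$ in these coefficients, the locally defined functions $b(c) \circ t$ agree on overlaps and give an element of $K$. This defines a ring homomorphism to $K$. Its kernel $\fb$ is prime, and it is a differential ideal because $t$ is an open map. By Theorem~\ref{thm:seid}, there is a holomorphic tuple $c^*$ on a ball whose ideal of differential relations is $\fb$. Let $\Phi^*$ be the model of the given shape with coefficients $c^*$.

Let $E \in A_m$, with associated differential polynomials $b_\nu$. By construction, $E \in \fp_{\Phi^*}$ if and only if all $b_\nu$ lie in $\fb$. If $E \in \fp$, then $\omega$ satisfies $E$ on the tail $\coprod_{n \ge m} M_n$, and all $b_\nu$ lie in $\fb$ by Lemma~\ref{lem:transfer}. Conversely, if all $b_\nu$ lie in $\fb$, then \eqref{eq:expand} shows that $\omega$ satisfies $E$ on a member of $\cU$. So $E$ vanishes on the Taylor series of $\omega_n$ at all points of a non-empty open subset of $M_n$, for some $n \ge m$. By the identity theorem, $E \in \fp_n$. Thus $\fp=\fp_{\Phi^*}$.
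\end{proof}

\section{An example} \label{s:example}

Let $A$ be the algebra of a single function. As a tca it is $A(V)=\Sym(\bigoplus_{j \ge 0} Y_j(V))$, where $Y_j=\Sym^j$ is spanned by the Taylor coefficients of order $j$. Its natural primes are very simple. A function is either constant or, by Proposition~\ref{prop:jets}, satisfies no non-zero equation. We show that its equivariant primes are far more numerous.

\subsection{The ideals $I_N$}

Let $I_N$ be the ideal generated by the products $Y_aY_b$ with $a+b \le N$, together with all of their total derivatives. A vector field that vanishes at the origin maps $Y_a$ into $\bigoplus_{a' \le a} Y_{a'}$, and so preserves the span of these products. Since its commutator with a constant vector field is again a polynomial vector field, the Poincar\'e--Birkhoff--Witt theorem shows that $I_N$ is natural. We have $I_N \subset I_{N+1}$.

\subsection{The primes $\fq_i$}

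A natural ideal is $\GL_\infty$-stable, so it can be evaluated on a super vector space. This operation respects sums and products of ideals. It also respects the total derivative, which is a map of polynomial functors $V \otimes A(V) \to A(V)$.

For $i \ge 1$, the ring $A(\bQ^{0|2i})$ consists of the differential polynomials in an even function of odd variables $\theta_1, \ldots, \theta_{2i}$. Evaluating them at the origin on the function $f_i=\theta_1 \cdots \theta_{2i}$ defines a ring homomorphism
\begin{displaymath}
\chi_i \colon A(\bQ^{0|2i}) \to \bQ.
\end{displaymath}
Let $\fq_i$ be the sum of all natural ideals $I$ such that $\chi_i(I(\bQ^{0|2i}))=0$. It is the largest such ideal. Since $\ker \chi_i$ is prime, $\fq_i$ is an equivariant prime.

\begin{proposition}[Theorem~\ref{thmE}]
We have $I_{2i-1} \subset \fq_i$ and $I_{4i} \not\subset \fq_i$. Hence the descending chain of closed sets defined by $I_1 \subset I_2 \subset \cdots$ does not stabilize.
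\end{proposition}

\begin{proof}
The product of a derivative of $f_i$ of order $a$ and one of order $b$ is homogeneous of degree $4i-a-b$ in $2i$ odd variables. It vanishes identically when $a+b<2i$, and then so do all of its derivatives. Thus $I_{2i-1} \subset \fq_i$.

On the other hand, $y=\partial_{\theta_1} \cdots \partial_{\theta_{2i}} f$ is an even element of $Y_{2i}(\bQ^{0|2i})$ with $\chi_i(y)=\pm 1$. Its square lies in $I_{4i}(\bQ^{0|2i})$, so $I_{4i} \not\subset \fq_i$.
\end{proof}

\end{document}
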